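# Odd covers of complete graphs from the diameters of a polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $b(n)$ be the least number of complete bipartite graphs that cover every edge of $K_n$ an odd number of times. Buchanan, Clifton, Culver, Nie, O'Neill, Rombach and Yin proved that $b(n)$ is $\lceil n/2\rceil$ or $\lceil n/2\rceil+1$, and that it is $\lceil n/2\rceil$ when $n\equiv 0,\pm1\pmod 8$. We give a self-contained one-page proof. The lower bound is a single parity argument for all $n$. Both upper bounds come from the diameters of a regular polygon.

## 1. Introduction

A *biclique* $(X,Y)$ is a pair of disjoint sets of vertices, called its *sides*. It *separates* two vertices if one lies in $X$ and the other in $Y$. An *odd cover* of $K_n$ is a collection of bicliques that separates every pair of distinct vertices an odd number of times. Babai and Frankl [1] asked for the least size of an odd cover, which we denote by $b(n)$. It is written $b_2(K_n)$ in [2].

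We give a new proof of the main theorem of [2].

**Theorem** (Buchanan, Clifton, Culver, Nie, O'Neill, Rombach and Yin). *For every $n\ge 2$,*
$$\lceil n/2\rceil\le b(n)\le\lceil n/2\rceil+1 .$$
*For every $k\ge1$,*
$$b(8k-1)=b(8k)=4k\qquad\text{and}\qquad b(8k+1)=4k+1 .$$

The condition $n\ge2$ is implicit in [2], since $K_1$ has no edges and $b(1)=0$.

### Previous results

Babai and Frankl [1] observed that $b(n)\ge\lfloor n/2\rfloor$. Radhakrishnan, Sen and Vishwanathan [6] showed that $b(n)=\lceil n/2\rceil$ for infinitely many $n$.

After [2], Leader and Tan [5] and, independently, Buchanan et al. [3] proved that $b(n)=\lceil n/2\rceil$ for all odd $n\ge3$. The paper [3] also settled $n\equiv18\pmod{24}$.

Huang, Yang and Chen [4] then completed the determination of $b(n)$. It equals $n/2+1$ if $n\equiv4,6\pmod 8$ or $n=10$, and $\lceil n/2\rceil$ for all other $n\ge2$.

These papers build on the Theorem. All three quote its lower bound and its case $n=8k$ from [2].

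### What is new

The contribution is the proof; no new value of $b(n)$ is claimed. Its three parts compare as follows with the simplest earlier arguments known to me.

- **The lower bound.** The proof in [2] uses a rank inequality, a lemma on ranks of graphs with adjacent twins, and, for odd $n$, a case analysis of the rank of $K_n$ with one biclique removed. The variant in [3] also uses the lemma on adjacent twins. Step 1 below computes no ranks and has no cases.

- **The bound $b(8k)\le4k$.** The proof in [2] uses a $4k\times4k$ array, defined by cases according to the position relative to the diagonal and the row index modulo $4$. Its parity properties are left to the reader. Here no second construction is needed. Step 3 adds two vertices to the cover from Step 2, and the verification amounts to the fact that $4k-1$ and $2k-1$ are odd.

- **The general upper bound.** The long induction in [2] can already be replaced by short arguments, which are also sharper for odd $n$. Leader and Tan [5] take a link in an odd cover of a complete $3$-graph, and [3] modifies an inductively built cover of two disjoint cliques. Step 2 is one direct count, and the same count serves for $n=8k$.

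### Sources of ideas

Step 1 is in the spirit of Tverberg's proof [7] of the Graham–Pollak theorem, which also solves a homogeneous system containing the equation $\sum_v x_v=0$.

Leader and Tan [5] use the diameters of a polygon to cover triples. Our bicliques consist of two of the three parts of their tripartitions.

In matrix language, our optimal covers are "pairs constructions" in the sense of [6]. For odd $m$, the matrix of the $2m$-gon is one of the blocks used in [3, 4] for $n\equiv2\pmod 8$.

No result from these papers is used below.

## 2. Proof of the Theorem

### Step 1. $b(n)\ge n/2$ for $n\ge2$.

Suppose that $(X_1,Y_1),\dots,(X_m,Y_m)$ is an odd cover on a vertex set $V$ of size $n>2m$. Since $n\ge2$, we have $m\ge1$. List all the sides, but replace $Y_1$ by $V$:
$$X_1,\ V,\ X_2,\ Y_2,\ \dots,\ X_m,\ Y_m .$$
A system of $2m$ homogeneous linear equations over $\mathbb F_2$ in $n$ unknowns has a nonzero solution. Hence some nonempty $S\subseteq V$ meets every listed set in an even number of vertices. In particular, $|S|$ is even.

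Take any $v\in S$. The number of pairs $\{v,w\}$ with $w\in S\setminus\{v\}$ is odd, and each is separated an odd number of times. So some biclique separates an odd number of these pairs. That biclique has $v$ on one side and an odd number of vertices of $S$ on the other. The latter side can only be $Y_1$. Therefore $v\in X_1$, and $S$ meets $Y_1$.

Since $v$ was arbitrary, $S\subseteq X_1$. Thus $X_1$ meets $Y_1$, a contradiction.

### Step 2. $b(2m)\le m+1$ for $m\ge1$.

Label the vertices of a regular $2m$-gon cyclically by $\mathbb Z_{2m}$. Let $E$ and $O$ be the sets of even and odd vertices. For $j\in\mathbb Z_{2m}$, let
$$A_j=\{j+1,\dots,j+m-1\}$$
be the open half-circle following $j$. Each of the $m$ diameters $\{j,j+m\}$ gives a biclique $(A_j,A_{j+m})$, whose sides are the vertices strictly on either side of the diameter.

Two vertices at distance $d$ along the polygon are separated by exactly $d-1$ of these bicliques. Indeed, after a rotation the vertices are $0$ and $d$ with $1\le d\le m$, and the separating diameters are those through $1,\dots,d-1$.

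So the diameter bicliques separate a pair an odd number of times exactly when its two vertices have the same parity. The biclique $(E,O)$ separates exactly the other pairs. Together, these $m+1$ bicliques form an odd cover of $K_{2m}$.

### Step 3. $b(8k)\le4k$ for $k\ge1$.

Take the cover from Step 2 with $m=4k-1$. It has $8k-2$ vertices and $4k$ bicliques. Add a new vertex $p$ to $A_j$ for every even $j$, and a new vertex $q$ to $A_j$ for every odd $j$. Leave $(E,O)$ unchanged.

Since $m$ is odd, every diameter biclique now has $p$ on one side and $q$ on the other. So $p$ and $q$ are separated $4k-1$ times.

A vertex of the polygon lies in $A_j$ for exactly $m-1=4k-2$ consecutive values of $j$, half of them even and half odd. So it is separated $2k-1$ times from $q$ and $2k-1$ times from $p$.

These numbers are odd, and pairs within the polygon are unaffected. We therefore have an odd cover of $K_{8k}$ with $4k$ bicliques.

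### Conclusion

Deleting a vertex from an odd cover gives $b(n)\le b(n+1)$. Adding a new vertex together with the star centred at it gives $b(n+1)\le b(n)+1$. Steps 2 and 3 now give
$$b(n)\le b\bigl(2\lceil n/2\rceil\bigr)\le\lceil n/2\rceil+1,$$
$$b(8k-1)\le b(8k)\le4k,\qquad b(8k+1)\le4k+1 .$$
Since $b(n)$ is an integer, Step 1 gives $b(n)\ge\lceil n/2\rceil$, which supplies all the lower bounds. $\blacksquare$

**Example.** For $k=1$ the polygon is a hexagon, and the odd cover of $K_8$ is
$$(12p\mid45q),\qquad(23q\mid50p),\qquad(34p\mid01q),\qquad(024\mid135).$$
The pairs $03$, $14$, $25$ and $pq$ are separated three times. The other $24$ pairs are separated once.

## 3. A by-product

This section is not needed for the Theorem. It shows that Step 3 also gives the remaining infinite family with $b(n)=n/2$.

That family was obtained in [4] by deleting rows and columns from a block matrix of [3]. The proof there checks five types of pairs of rows, treats three residue classes, and uses a separate construction from [5] for $n=26$. The proof below keeps the three-block pattern of [3] and treats all $n$ at once.

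**Proposition** ([3, 4]). *If $n\equiv2\pmod8$ and $n\ge18$, then $b(n)=n/2$.*

*Proof.* Split the vertices into three polygons $P_0,P_1,P_2$ of sizes $6$, $6$ and $n-12$, with indices taken modulo $3$. Each size has the form $8k-2$ with $k\ge1$.

For each $r$, take the $|P_r|/2$ diameter bicliques of $P_r$, enlarged as in Step 3. Replace $p$ by the set of all even vertices of $P_{r+1}$, and $q$ by the set of all odd vertices of $P_{r+1}$. By the counts in Steps 2 and 3, the pairs that these bicliques separate an odd number of times are exactly:

- the pairs of equal parity in $P_r$;
- the pairs with one vertex in $P_r$ and one in $P_{r+1}$;
- the pairs of opposite parity in $P_{r+1}$.

Every pair of vertices occurs in this list for exactly one $r$. So the $n/2$ bicliques form an odd cover, and it is minimum by Step 1. $\blacksquare$
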